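# Topology and the storage capacity of a diluted neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Hopfield network on a random graph with an arbitrary connectivity distribution retrieves its patterns, for $1\ll\langle k\rangle\ll N$ and any positive temperature. The results are rigorous and do not assume replica symmetry. At every temperature below $\langle k^2\rangle/\langle k\rangle^2$, the number of retrievable patterns lies between $\langle k^{3/2}\rangle^2/\langle k\rangle^2$ and $\langle k^2\rangle/\langle k\rangle$, and the upper value is the exact supremum over temperature. Hence every heterogeneous network of this kind stores more than the randomly diluted one with as many synapses. For a scale-free network with exponent $\gamma$, the capacity per connection is infinite at every temperature if $\gamma\le 13/5$, and finite at every temperature if $\gamma>23/8$. For $23/8<\gamma\le3$, a heavily loaded network retrieves when hot and fails when cooled.

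## 1 Introduction

Many technological and biological networks have a broad connectivity distribution, often of the scale-free (SF) form $p(k)\sim k^{-\gamma}$. A few hubs then hold a large share of the links. It is natural to ask whether an associative memory gains by spending a fixed number of synapses in this way.

The authors in [1] found in simulations that a SF neural network (SFNN) resists thermal noise better than a highly diluted Hopfield network (HDHN) with equally many synapses, and that the hubs carry the memory (see also [2]). Later theory relies on the replica-symmetric ansatz [3–5], which is not reliable near the spin-glass phase that limits the capacity. The authors in [3] predict retrieval at every temperature for $\gamma\le3$. The zero-temperature equation in [4], once linearized, involves $\langle k^{3/2}\rangle$ and points instead to $\gamma=5/2$. Rigorous work gives sufficient conditions for error-free recall on random graphs [6], and the free energy of the fully connected model [7].

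The closest results concern homogeneous systems. Replica calculations map the HDHN onto the Sherrington–Kirkpatrick (SK) model with a ferromagnetic bias [8]. Lopatto [9] proved marginal stability for the SK model. Pei [10], building on this and on the criterion in [11], proved that its boundary between ferromagnet and spin glass does not depend on temperature.

Here we prove an exact retrieval criterion for any connectivity distribution with finite mean. We then use it on two questions: whether heterogeneity helps at every temperature, and how the capacity depends on $\gamma$. The first answer is yes. For the second, neither $3$ nor $5/2$ is the exponent at which the capacity at a given temperature becomes infinite.

## 2 Definition of Models

Give node $i=1,\dots,N$ a relative connectivity $w_i>0$, with $\sum_iw_i=N$. Link $i$ and $j$ independently ($c_{ij}=1$) with probability $p_{ij}=dw_iw_j/N$, under the usual cutoff $d\max_iw_i^2\le N$ [12]. Node $i$ has mean connectivity $k_i\simeq dw_i$, and there are about $dN/2$ synapses whatever the $w_i$.

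We assume that the empirical law of the $w_i$ converges to that of a variable $w>0$ with $\langle w\rangle=1$. The HDHN has $w\equiv1$. The SFNN has a density proportional to $w^{-\gamma}$ on $w\ge(\gamma-2)/(\gamma-1)$, with $\gamma>2$.

The neurons are $\sigma_i=\pm1$. We store $P$ independent uniform patterns, and write $\xi_i\in\{\pm1\}^P$ for their bits at node $i$. The Hebbian synapses and the partition function of a set $S$ of states are

$$\omega_{ij}=\frac{c_{ij}}{d}\,\xi_i\cdot\xi_j,\qquad Z(S)=\sum_{\sigma\in S}\exp\Big(\frac1T\sum_{i<j}\omega_{ij}\sigma_i\sigma_j\Big).$$

The Gibbs weight of $S$ is $Z(S)/Z$, where $Z$ is the full sum. We fix $T>0$ and take any limit with

$$d\to\infty,\qquad d/N\to0,\qquad P/d\to\alpha\in(0,\infty).$$

Since $d$ may grow arbitrarily slowly, this includes taking $N\to\infty$ with $O(N)$ synapses and then $d\to\infty$.

Performance is measured by the overlap vectors

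$$M=\frac1N\sum_iw_i\xi_i\sigma_i,\qquad M_\phi=\frac1N\sum_i\phi(w_i)\xi_i\sigma_i ,$$

with $\phi$ bounded and Lipschitz. The ordinary overlaps correspond to $\phi=1$.

Put $b=\sqrt\alpha/T$ and $s=b^2w$. For a probability measure $\mu$ on $[0,1]$, with $\mu(t)=\mu([0,t])$, let $\Phi_w$ solve the Parisi equation

$$\partial_t\Phi_w+\frac s2\big(\partial_x^2\Phi_w+\mu(t)(\partial_x\Phi_w)^2\big)=0,\qquad \Phi_w(1,x)=\log 2\cosh x. \tag{1}$$

Define

$$\mathcal F(\mu,y)=\big\langle\Phi_w(0,wy/T)\big\rangle-R(\mu)-\frac{y^2}{2T},\qquad R(\mu)=\frac{b^2}2\int_0^1t\mu(t)\,dt .$$

Let $\chi_w=\partial_x^2\Phi_w(0,0)$. Let $\mu_b$ be the unique minimizer of $\mathcal F(\cdot,0)$, and set

$$\Theta=\langle w^2\chi_w\rangle\in(0,\infty],\quad\text{evaluated at }\mu=\mu_b .$$

**Theorem 1.** *The function $\mathcal F$ has a unique saddle point $(\mu_*,y_*)$, minimal in $\mu$ and maximal in $y\ge0$, and $N^{-1}\log Z\to f_*=\mathcal F(\mu_*,y_*)$ in probability. Moreover,*

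$$y_*>0\iff T<\Theta. \tag{2}$$

*Put $m(w)=\partial_x\Phi_w(0,wy_*/T)$, evaluated at $\mu_*$. For $\epsilon>0$ and each of the $2P$ signed coordinate vectors $\mathbf e$, define the valley*

$$V_{\mathbf e}=\{\sigma:\ |M-y_*\mathbf e|\le\epsilon,\ \ |M_\phi-\langle\phi m\rangle\mathbf e|\le\epsilon\}.$$

*There is $c>0$ such that, with probability tending to one, all valleys have Gibbs weight $\exp(-o(N))$ and the complement of their union has weight at most $\exp(-cN)$.*

*If $y_*>0$, the local overlap $m(w)$ is positive and increases to $1$ as $w\to\infty$.*

We say that the network *retrieves* when $y_*>0$. Every pattern then has its own valley, and mixtures of patterns are exponentially suppressed. When $y_*=0$, all overlaps vanish. The capacity $\alpha_c(T)$ is the supremum of the loads $\alpha$ at which the network retrieves.

**Theorem 2.** *The network does not retrieve if $T\ge\langle w^2\rangle$ or $\alpha\ge\langle w^2\rangle$. It retrieves if*

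$$T<\langle w^2\rangle\quad\text{and}\quad\alpha<\max\{T,\ \langle w^{3/2}\rangle^2\}.$$

*In particular, $\sup_T\alpha_c(T)=\langle w^2\rangle$.*

Thus the HDHN retrieves exactly when $T<1$ and $\alpha<1$. For any nonconstant $w$, Jensen's inequality gives $\langle w^2\rangle>1$ and $\langle w^{3/2}\rangle>1$. Such a network tolerates more noise than the HDHN, and it has a strictly larger capacity at every temperature at which either one retrieves.

The next result concerns heavy tails.

**Theorem 3.** *(a) If $\langle w^{8/5}\rangle=\infty$, the network retrieves for all $\alpha$ and $T$.*

*(b) The network does not retrieve if $\alpha\ge\max\{4T^2,\ 6\langle w^{15/8}\rangle^{8/7}\}$.*

For the SFNN, (a) applies when $\gamma\le13/5$, and the bound in (b) is finite when $\gamma>23/8$.

At the Barabási–Albert exponent $\gamma=3$ one has $\langle w^{3/2}\rangle^2=2$ and $\langle w^{15/8}\rangle=2^{17/8}$. The capacity is therefore at least $2$ at all temperatures, twice that of the HDHN. At any load $\alpha\ge33$, the network retrieves for $T>\alpha$ and fails for $T\le\sqrt\alpha/2$. So the retrieval at all temperatures predicted in [3] does not survive at large connectivity, and the temperature-independent boundary of [10] does not extend to SF networks.

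## 3 Retrieval States

### Known results

Write $u,v,z$ for the first three $x$-derivatives of $\Phi_w$. Define

$$dX_t=s\mu(t)u(t,X_t)\,dt+\sqrt s\,dB_t,\quad X_0=0,\qquad \Gamma_w(t)=\mathbb E\,u(t,X_t)^2 .$$

**(A)** [13, 14; see also 9, Section 2] The solution $\Phi_w$ is even in $x$ and continuous in $\mu$. Its $x$-derivatives are bounded and continuous, $|u|<1$, $0<v\le1$, and Itô's formula applies to them. The map $\mu\mapsto\Phi_w(0,x)$ is strictly convex. The derivative of $\Phi_w(0,0)$ in the direction $\mu'-\mu$ is $\frac s2\int_0^1(\mu'-\mu)(t)\Gamma_w(t)\,dt$.

**(B)** [15, 16] Let $Y(\sigma)=bN^{-1/2}\sum_{i<j}\sqrt{w_iw_j}\,g_{ij}\sigma_i\sigma_j$, with independent standard Gaussians $g_{ij}$. For all $N$, $\mu$ and fields $h_i$,

$$\frac1N\mathbb E_g\log\sum_\sigma \exp\Big(Y(\sigma)+\sum_ih_i\sigma_i\Big)\le\frac1N\sum_i\Phi_{w_i}(0,h_i)-R(\mu). \tag{3}$$

If $h_i=hw_i$, the left side converges to $\min_\mu\{\langle\Phi_w(0,hw)\rangle-R(\mu)\}$.

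This is the multi-species Parisi formula for a rank-one variance matrix, with species-dependent fields. The bound holds at finite $N$ for any partition into species, including single sites. The limit is proved for finitely many species. It extends to our weights on replacing $w$ by its conditional mean on a fine finite partition. Indeed, a change of mean absolute size $\eta$ in the weights changes each side by $O(\eta)$: the left by Gaussian interpolation, and the right because $|u|\le1$ and $|\partial_s\Phi_w|\le1$.

### The Parisi equation

Put $\mathcal L=s^{-1}\partial_t+\frac12\partial_x^2+\mu u\,\partial_x$. Differentiating (1) gives

$$\mathcal Lu=0,\qquad\mathcal Lv=-\mu v^2,\qquad\mathcal Lz=-3\mu vz .$$

Hence, along $X$,

$$\Gamma_w'=s\,\mathbb Ev^2,\qquad\Gamma_w''=s^2\,\mathbb E[z^2-2\mu v^3],\qquad \kappa_w:=\Gamma_w'(0)=s\chi_w^2. \tag{4}$$

The concavity of $u$ and its monotonicity in $\mu$, included in the next lemma, are standard.

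**Lemma 1.** *For every $\mu$ the following hold on $x>0$.*

*(a) $z<0$. Moreover, $z(t,x)\le-c_sx$ for $t\le\frac12$ and $x\le1$, with $c_s>0$.*

*(b) $u$ is nondecreasing in the function $\mu(\cdot)$. At fixed $\mu$, both $u(t,\sqrt s\,x)$ and $\kappa_w$ are nondecreasing in $w$, while $\chi_w$ is nonincreasing.*

*(c) $v(t,0)\ge\mu(t)$ and $v(t,0)^{-2}\ge\chi_w^{-2}-2st$.*

*Proof.* (a) Since $z(t,0)=0$, the Feynman–Kac formula gives

$$z(t,x)=\mathbb E_{t,x}\Big[z(1,X_1)\exp\Big(3s\int_t^1\mu v\Big);\ X\text{ stays positive}\Big]<0 .$$

The drift lies in $[0,s]$ on $x>0$. So if the driftless path stays positive and ends in $[1,2]$, then $X$ stays positive and ends in $[1,2+s]$. By the reflection principle, this event has probability at least a constant times $x$ in the stated range.

(b) Let $f_1,f_2$ be odd increasing solutions of $\partial_tf+\frac12f_{xx}+\lambda(t)ff_x=0$, with coefficients $\lambda_1\ge\lambda_2$. Suppose $f_1\ge f_2$ on $x>0$ at the final time. On $x>0$ their difference $D$ satisfies

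$$\partial_tD+\tfrac12D_{xx}+\lambda_1f_1D_x+\lambda_1(f_2)_xD=-(\lambda_1-\lambda_2)f_2(f_2)_x\le0 ,$$

so $D\ge0$ by the maximum principle. We apply this to two rescalings.

- The function $u(t,\sqrt s\,x)$ has $\lambda=\sqrt s\,\mu(t)$ and final value $\tanh(\sqrt s\,x)$. It is therefore nondecreasing in $s$ and in $\mu$. Its slope at the origin is $\sqrt{\kappa_w}$.
- The function $u(t/s,x)$ has $\lambda=\mu(t/s)$. Continue it past $t=s$ by the stationary solution $\tanh x$, with $\lambda=1$. Then $\lambda$ is nonincreasing in $s$, and so is the slope $\chi_w$.

(c) Put $A=1-u^2$. Then $\mathcal LA=-v^2$, and $A=v$ at $t=1$. Thus

$$v=\mathbb E_{t,x}\Big[A(1,X_1)+s\!\int_t^1\!\mu v^2\Big],\qquad A=\mathbb E_{t,x}\Big[A(1,X_1)+s\!\int_t^1\!v^2\Big].$$

So $p=v/A$ lies in $[\mu(t),1]$. At $x=0$ this is the first claim.

The Feynman–Kac formulas for $z$ and $v$, with $|z|\le2v$ at $t=1$, give $|z|\le2\exp(2s)\,v$. Hence $z/A$ is bounded. A direct calculation shows that $K=zA+2uv^2$ satisfies, on $x>0$,

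$$\mathcal LK+2upK_x-\big[3v(p-\mu)+2uz/A\big]K=-2uv^3(p-\mu)\le0 .$$

Since $K=0$ at $t=1$ and at $x=0$, the maximum principle gives $K\ge0$. Then $K_x(t,0)\ge0$, which reads $z_x(t,0)\ge-2v(t,0)^3$. The equation for $v$ now gives $\partial_tv(t,0)\le s\,v(t,0)^3$, and integration proves the second claim. ∎

### Proof of Theorem 1

*Step 1: the saddle point.* The function $\mathcal F$ is continuous, and it is strictly convex in $\mu$ by (A). Also,

$$\frac{\partial\mathcal F}{\partial(y^2)}=\frac1{2T}\Big(\frac{\langle w\,u(0,wy/T)\rangle}{y}-1\Big).$$

This is strictly decreasing in $y>0$ by Lemma 1(a), and negative for $y\ge1$. The minimax theorem, applied in the variables $\mu$ and $y^2\in[0,1]$, gives a unique saddle point. The only maximizers of $\mathcal F(\mu_*,\cdot)$ on $\mathbb R$ are $\pm y_*$.

We have $y_*=0$ exactly when $y=0$ maximizes $\mathcal F(\mu_b,\cdot)$. By monotone convergence, the derivative above at $\mu_b$ tends to $(\Theta-T)/2T^2$ as $y\downarrow0$. This proves (2).

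Next, $m(w)=u(0,\sqrt s\,x)$ with $x=y_*\sqrt{w/\alpha}$, so it increases with $w$ by Lemma 1(b). Comparison with $\mu=\delta_1$ gives $m(w)\ge\mathbb E\tanh(\sqrt s\,(x+B_1))$, which tends to $1$ if $y_*>0$.

*Step 2: Gaussian synapses.* We adapt the comparison of sparse and Gaussian models in [17]. The cutoff implies

$$P\sum_iw_i^2\le PN\sqrt{N/d}=o(N^2). \tag{5}$$

Condition on the patterns. The mean of the exponent in $Z$ is $N|M|^2/2T$ minus a constant, which is $o(N)$ by (5). The rest is $\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with independent centered couplings

$$J_{ij}=(c_{ij}-p_{ij})\,\xi_i\cdot\xi_j/(Td).$$

For any nonempty $S$, the third derivative of $\log Z(S)$ in one coupling is bounded by an absolute constant. Lindeberg's replacement of the $J_{ij}$ by Gaussians of equal variance thus changes its mean by at most $C\sum\mathbb E|J_{ij}|^3$. The average of this bound over patterns is $O(NdP^{3/2}/d^3)=o(N)$.

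Now change the variances to those in $Y$. By Gaussian interpolation, the cost is at most $\max_{\tau\in\{\pm1\}^N}|\sum_{i<j}\Delta_{ij}\tau_i\tau_j|$, where

$$\Delta_{ij}=\frac{w_iw_j}{T^2N}\Big[\frac{(1-p_{ij})(\xi_i\cdot\xi_j)^2}{d}-\alpha\Big].$$

Pairs with a weight above $L$ contribute on average at most $C\sum_iw_i\mathbf 1_{w_i>L}$. By uniform integrability, this is an arbitrarily small fraction of $N$ for large $L$.

For the other pairs $p_{ij}\to0$, so they contribute at most $o(N)+L^2\|\Lambda\|/(T^2d)$. Here $\Lambda_{ij}=(\xi_i\cdot\xi_j)^2-P$ for $i\ne j$, and $\Lambda_{ii}=0$. In $\mathbb E\operatorname{tr}\Lambda^4$, each term with four distinct indices equals $16\binom P2$, and the other $O(N^3)$ terms are $O(P^4)$. Hence

$$\mathbb E\|\Lambda\|\le C(N\sqrt P+N^{3/4}P)=o(Nd).$$

Finally, the Efron–Stein inequality bounds the conditional variance of $\log Z(S)$ by $\sum p_{ij}(\xi_i\cdot\xi_j)^2/(Td)^2$, whose mean is $O(N)$. None of these bounds depends on $S$. By Chebyshev's inequality and $P=o(N)$,

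$$\log Z(S)=\mathbb E_g\log Z'(S)+o(N),\qquad Z'(S)=\sum_{\sigma\in S}\exp\Big(Y+\frac{N|M|^2}{2T}\Big), \tag{6}$$

in probability, simultaneously for any $O(P)$ nonempty sets determined by the patterns.

*Step 3: upper bounds.* Take $\mu=\mu_*$. For $a,n\in\mathbb R^P$ with $|a|\le2$ and $|n|\le1$, let $h_i=(w_ia/T+\phi(w_i)n)\cdot\xi_i$.

Each $\Phi_{w_i}(0,\cdot)$ is 1-Lipschitz. By symmetrization and contraction [18], the supremum over $a,n$ of the deviation of $\sum_i\Phi_{w_i}(0,h_i)$ from its mean has expectation at most $C\sqrt{P\sum_i(1+w_i^2)}=o(N)$. The mean of each term is a Lipschitz function of $w_i$, uniformly in $a$, $n$ and $P$. So the right side of (3), minus $|a|^2/2T$, is uniformly within $o(1)$ of

$$\Psi(a,n)=\big\langle\mathbb E_\xi\Phi_w\big(0,(wa/T+\phi(w)n)\cdot\xi\big)\big\rangle-R(\mu_*)-\frac{|a|^2}{2T}.$$

The same argument applied to $\sum_iw_i|n\cdot\xi_i|$ gives $\max_\sigma|M|\le1+o(1)$.

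Observe that $\Psi(a,0)=\mathbb E_\xi\mathcal F(\mu_*,a\cdot\xi)\le f_*$. We claim that for each $\eta>0$ there is $c_\eta>0$, independent of $P$, such that

$$\min_{\mathbf e}|a-y_*\mathbf e|>\eta\ \Longrightarrow\ \Psi(a,0)\le f_*-c_\eta. \tag{7}$$

Indeed, along any sequence with $\Psi(a,0)\to f_*$, Step 1 forces $(a\cdot\xi)^2\to y_*^2$ in probability. Khintchine's inequality upgrades this to convergence in $L^2$. Since

$$\mathbb E(a\cdot\xi)^2=|a|^2,\qquad\operatorname{Var}\big[(a\cdot\xi)^2\big]=2\Big(|a|^4-\sum_\nu a_\nu^4\Big),$$

both $|a|$ and $\max_\nu|a_\nu|$ tend to $y_*$. This proves (7).

If instead $|a-y_*\mathbf e|\le\eta$, then $|u|\le1$, $v\le1$ and Taylor's formula give

$$\Psi(a,n)\le f_*+3\eta/T+\langle\phi m\rangle\,n\cdot\mathbf e+\tfrac12\|\phi\|_\infty^2|n|^2. \tag{8}$$

Cover the states by $\exp O(P)$ pieces $\{|M-a|\le\eta'\}$. On such a piece, $|M|^2\le2a\cdot M-|a|^2+\eta'^2$. By (3),

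$$N^{-1}\mathbb E_g\log Z'(\text{piece})\le\Psi(a,0)+\eta'^2/2T+o(1).$$

By Gaussian concentration, combining $\exp O(P)$ pieces costs only $O(\sqrt{NP})=o(N)$. Since $\eta'$ is arbitrary, $\mathbb E_g\log Z'\le Nf_*+o(N)$.

Now let $S$ be the complement of the valleys, and take $\eta+\eta'\le\epsilon$. Pieces whose center obeys (7) already lose a fixed amount. In any other piece, $|a-y_*\mathbf e|\le\eta$ for some $\mathbf e$, and the states of $S$ satisfy $|M_\phi-\langle\phi m\rangle\mathbf e|>\epsilon$.

Using a $\frac12$-net of the unit sphere, split these states into $\exp O(P)$ parts on which $\hat n\cdot(M_\phi-\langle\phi m\rangle\mathbf e)\ge\epsilon/2$. On each part, add to the exponent the nonnegative quantity

$$N\tau\big[\hat n\cdot(M_\phi-\langle\phi m\rangle\mathbf e)-\epsilon/2\big].$$

Then (3) and (8), with $n=\tau\hat n$, bound $N^{-1}\mathbb E_g\log Z'(\text{part})$ by

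$$f_*-\tau\epsilon/2+\tfrac12\|\phi\|_\infty^2\tau^2+3\eta/T+\eta'^2/2T+o(1).$$

Choose $\tau$, then $\eta$, then $\eta'$ small. This gives $\mathbb E_g\log Z'(S)\le N(f_*-2c)$ for some $c>0$, with probability tending to one.

*Step 4: lower bounds.* Multiply each term of $Z'$ by $\exp(-N|M-y_*\mathbf e|^2/2T)$, and call the sum $Z''$. The change of variables $\sigma_i\mapsto(\mathbf e\cdot\xi_i)\sigma_i$ and (B) give

$$N^{-1}\mathbb E_g\log Z''\to\min_\mu\mathcal F(\mu,y_*)=f_* ,$$

where the left side depends on neither $\mathbf e$ nor the patterns. With $V'_{\mathbf e}=\{|M-y_*\mathbf e|\le\epsilon\}$,

$$Z''\le Z'(V'_{\mathbf e})+\exp(-N\epsilon^2/2T)\,Z'.$$

Step 3 and Gaussian concentration therefore give $\mathbb E_g\log Z'(V'_{\mathbf e})\ge Nf_*-o(N)$.

It suffices to treat small $\epsilon$. Then $V'_{\mathbf e}\subset V_{\mathbf e}\cup S$, because the sets $V'_{\mathbf e}$ are disjoint if $y_*>0$, and all valleys coincide if $y_*=0$. Applying (6) to the whole space, to $S$ and to the sets $V'_{\mathbf e}$ finishes the proof. ∎

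## 4 Robustness Against Thermal Noise

Write $\langle f\rangle_\ell=\langle wf\rangle$ for the average over the endpoint of a random link. Since $bT=\sqrt\alpha$, criterion (2) reads

$$\text{retrieval}\iff\sqrt\alpha<b\Theta=\langle\sqrt{w\kappa_w}\rangle_\ell. \tag{9}$$

We must control $\kappa_w$ without knowing $\mu_b$. The SK argument in [9] uses the fact that $\Gamma_w''$ changes sign at most once on a gap of the support, a property that averaging over $w$ need not preserve. We use instead the following convexity property, due to Pei [10, Lemma 5.3]. The proof there is computer-assisted, so we give one that can be checked by hand.

**Lemma 2.** *If $\mu(t)=\theta>0$ on $[0,q)$, then $\Gamma_w(t)/t$ is convex on $(0,q]$.*

*Proof.* For $t\le q$, the Cole–Hopf transformation shows that $X_t$ has density proportional to

$$\exp\big(\theta\Phi_w(t,x)-x^2/2st\big). \tag{10}$$

Fix $t<q$, and put $\rho=\sqrt{st}$ and $U(x)=\theta\rho\,u(t,\rho x)$. The density of $x=|X_t|/\rho$ has logarithmic derivative $U-x$. By (4),

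$$\theta^2\rho^2t^3(\Gamma_w/t)''=\mathbb EQ,\qquad Q=U''^2-2U'^3-2U'^2+2U^2 .$$

Set $r=U/x$, $\delta=1-U'/r$, $\zeta=-xU''/r$ and $a=x^2r$. Lemma 1(a) gives $0\le\delta\le1$. Also $xr'=-r\delta$ and $x\delta'=\zeta-\delta(1-\delta)$. Define

$$\psi(\delta)=3\delta^2-\tfrac13\delta^3-\tfrac23\delta^4,\qquad H=\frac{r^2\psi(\delta)}x-2xr^2-2xr^3 .$$

The function $H$ is bounded and vanishes at $0$, so $\mathbb E[H'+(U-x)H]=0$. Substitution gives

$$\begin{aligned}Q-H'-(U-x)H={}&r^2(\psi-2\delta^2)+\frac{r^2}{x^2}\Big[\zeta^2-\psi'\zeta+2a^2-(6\delta^2-2\delta^3+\psi)a\\&\qquad+(1+2\delta)\psi+\delta(1-\delta)\psi'\Big].\end{aligned}$$

The first term is nonnegative. The minimum of the bracket over $\zeta$ and $a$ is $\delta^3/72$ times

$$\begin{aligned}&120-387\delta+378\delta^2-69\delta^3-28\delta^4-4\delta^5\\&\quad=(\delta-0.7)^2(234.752-114.08\,\delta-33.6\,\delta^2-4\delta^3)+(4.97152-2.448\,\delta).\end{aligned}$$

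The decimals are exact, and both summands are nonnegative on $[0,1]$. Hence $\mathbb EQ\ge0$. ∎

From now on $\mu=\mu_b$, and $q_*$ is the largest point of its support. Define

$$F(x)=\frac{x}{1-3x}\ \ \text{for }0\le x\le\tfrac14,\qquad F(x)=1\ \ \text{for }x\ge\tfrac14 .$$

The main estimate is part (b) of the next lemma. It constrains the law of $\kappa_w$ at every scale $t\le q_*$, whether or not the support has gaps.

**Lemma 3.** *(a) The support of $\mu$ contains $0$, and each of its points $q$ satisfies*

$$\langle\Gamma_w(q)\rangle_\ell=q,\qquad\langle\Gamma_w'(q)\rangle_\ell\le1. \tag{11}$$

*In particular $\langle\kappa_w\rangle_\ell\le1$. Also $q_*\ge1-1/b$.*

*(b) If $q_*>0$, then $\langle\kappa_w\rangle_\ell=1$ and*

$$\langle F(\kappa_wt)\rangle_\ell\ge t\qquad\text{for }0<t\le q_*. \tag{12}$$

*Proof.* (a) We follow the usual optimality argument [13, 14]. Put $\Gamma=\langle\Gamma_w\rangle_\ell$, which is continuous. By (A), $\mu$ is supported on the minimizers of $q\mapsto\int_q^1(\Gamma(t)-t)\,dt$. Since $\Gamma(0)=0$ and $\Gamma(1)<1$, each support point has $q<1$ and $\Gamma(q)=q$. Minimality also gives

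$$\int_q^{q+\eta}(\Gamma(t)-\Gamma(q))\,dt\le\eta^2/2 .$$

Each $\Gamma_w$ is increasing, so Fatou's lemma completes (11).

If the smallest support point $q$ were positive, (4) would make each $\Gamma_w$ strictly convex on $[0,q]$. Then $q=\Gamma(q)<q\langle\Gamma_w'(q)\rangle_\ell\le q$, a contradiction.

At $t=q_*$ we have $u=\tanh x$ and $v=1-u^2$. By Cauchy–Schwarz and (11),

$$1-q_*=\langle\mathbb Ev\rangle_\ell\le\langle s\,\mathbb Ev^2\rangle_\ell^{1/2}\langle1/s\rangle_\ell^{1/2}\le1/b .$$

(b) Fix $t$. Let $q$ be the first support point with $q\ge t$, and let $\theta=\mu([0,q))>0$. Introduce $\tilde\mu(\cdot)=\max\{\mu(\cdot),\theta\}$, and mark the associated objects with a tilde. Then $\tilde\mu=\theta$ on $[0,q)$, and $\tilde\Phi_w=\Phi_w$ at times in $[t,1]$.

By Lemma 1(b), $\tilde\mu\tilde u\ge\mu u$ on $x>0$. The comparison theorem for one-dimensional diffusions, applied to $\tilde X^2$ and $X^2$, shows that $|\tilde X_q|$ stochastically dominates $|X_q|$. Since $u^2$ increases and $v$ decreases with $|x|$,

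$$\tilde\Gamma_w(q)\ge\Gamma_w(q),\qquad\tilde\Gamma_w'(q)\le\Gamma_w'(q).$$

By Lemma 2, $\tilde\Gamma_w(t)/t$ lies above its tangent at $q$:

$$\frac{\tilde\Gamma_w(t)}t\ge\frac{\tilde\Gamma_w(q)}q+\frac{q-t}q\Big(\frac{\tilde\Gamma_w(q)}q-\tilde\Gamma_w'(q)\Big).$$

Averaging and using (11), we get $\langle\tilde\Gamma_w(t)\rangle_\ell\ge t$.

We next show that $\tilde\Gamma_w(t)\le F(\kappa_wt)$. We may assume $\kappa_wt<\frac14$. Put $v_0=v(t,0)$. Lemma 1 gives

$$|u(t,x)|\le v_0|x|,\qquad\theta\le v_0,\qquad stv_0^2\le\frac{\kappa_wt}{1-2\kappa_wt}.$$

Integration by parts against the density (10) of $\tilde X_t$ yields

$$\frac{\mathbb E\tilde X_t^2}{st}=1+\theta\,\mathbb E[\tilde X_tu(t,\tilde X_t)]\le1+v_0^2\,\mathbb E\tilde X_t^2 .$$

Therefore

$$\tilde\Gamma_w(t)\le v_0^2\,\mathbb E\tilde X_t^2\le\frac{stv_0^2}{1-stv_0^2}\le F(\kappa_wt),$$

which proves (12).

Finally, divide (12) by $t$ and let $t\downarrow0$. Since $F(x)\le4x$ and $F'(0)=1$, dominated convergence gives $\langle\kappa_w\rangle_\ell\ge1$. ∎

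### Proof of Theorem 2

Since $\chi_w\le1$, we have $\Theta\le\langle w^2\rangle$. By Cauchy–Schwarz, $(b\Theta)^2\le\langle w\rangle_\ell\langle\kappa_w\rangle_\ell\le\langle w^2\rangle$. With (2) and (9), these prove the statements about failure.

Suppose now that $T<\langle w^2\rangle$. If $q_*=0$, then $\chi_w=1$ and $\Theta=\langle w^2\rangle$, so the network retrieves.

If $q_*>0$, Lemma 3 gives $\Theta\ge\langle w^2\chi_w^2\rangle=b^{-2}=T^2/\alpha$. This exceeds $T$ when $\alpha<T$.

For the remaining bound, put $f=\sqrt w$ and $g=\sqrt{\kappa_w}$. By Lemma 1(b), $g$ is nondecreasing in $w$ and $g/f=b\chi_w$ is nonincreasing. Apply Chebyshev's association inequality twice, first under $\langle\cdot\rangle_\ell$ and then under the same law weighted by $f$:

$$\langle fg\rangle_\ell\ge\langle f\rangle_\ell\langle g\rangle_\ell,\qquad\langle fg\rangle_\ell\langle g\rangle_\ell\ge\langle f\rangle_\ell\langle g^2\rangle_\ell .$$

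Multiplying these and using $\langle g^2\rangle_\ell=1$ gives

$$b\Theta=\langle fg\rangle_\ell\ge\langle f\rangle_\ell=\langle w^{3/2}\rangle .$$

If the last moment is infinite, the first inequality alone suffices. By (9), the network retrieves for $\alpha<\langle w^{3/2}\rangle^2$. ∎

## 5 Effect of the Exponent

### Proof of Theorem 3(a)

By (2), it suffices to show that $\Theta<\infty$ implies $\langle w^{8/5}\rangle<\infty$. If $q_*=0$, then $\Theta=\langle w^2\rangle$ and this is clear. Assume $q_*>0$. We first prove that, for some $c>0$,

$$\mu(t)\ge ct^2\quad\text{for all small }t. \tag{13}$$

If $0$ is isolated in the support, then $\mu(0)>0$ and (13) holds. Otherwise take a support point $q>0$ and put $\theta=\mu([0,q))$. The equation for $v$ gives

$$\mathbb Ev(q,X_q)=\chi_w-\int_0^q\mu(t)\Gamma_w'(t)\,dt\ge\chi_w-\theta ,$$

so $(\mathbb Ev)^2\ge\chi_w^2-2\theta\chi_w$. Define $W(q)=\langle s\operatorname{Var}v(q,X_q)\rangle_\ell$. From (11) and $\langle\kappa_w\rangle_\ell=1$,

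$$1\ge\langle s\,\mathbb Ev^2\rangle_\ell\ge1-2\theta b^2\Theta+W(q).$$

Hence $\theta\ge W(q)/(2b^2\Theta)$.

Let $X'$ be an independent copy of $X$. For $q\le\frac12$, Lemma 1(a) gives

$$\operatorname{Var}v(q,X_q)\ge\frac{c_s^2}8\,\mathbb E\big[(X_q^2-X_q'^2)^2;\ |X_q|,|X_q'|\le1\big].$$

The drift is bounded, so $X_q/\sqrt{sq}$ tends in law to a standard Gaussian as $q\downarrow0$. Fatou's lemma then gives $\liminf_{q\downarrow0}W(q)/q^2>0$.

Thus $\mu([0,q))\ge cq^2$ at all small support points. For small $t$, the first support point $q\ge t$ is also small, and $\mu(t)\ge\mu([0,q))\ge ct^2$. This proves (13).

Lemma 1(c) now gives

$$\chi_w^{-2}\le2b^2wt+c^{-2}t^{-4}.$$

Taking $t=w^{-1/5}$ shows that $\chi_w\ge c'w^{-2/5}$ for large $w$. Therefore $\langle w^2\chi_w\rangle<\infty$ forces $\langle w^{8/5}\rangle<\infty$. ∎

### Proof of Theorem 3(b)

Since $\alpha\ge4T^2$, we have $b\ge2$, and so $q_*\ge\frac12$ by Lemma 3. We use (12) to raise the integrability of $\kappa_w$, in the spirit of Gehring's lemma [19]. Put

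$$D(x)=F(x)-x,\qquad I(a)=\int_a^\infty D(x)\,x^{-13/6}\,dx .$$

Chebyshev's integral inequality on $(0,\frac14)$ gives

$$I(0)=\int_0^{1/4}\frac{3x^{-1/6}}{1-3x}\,dx+4^{1/6}\Big(\frac{24}7-6\Big)\le4^{1/6}\Big(\frac65\log4+\frac{24}7-6\Big)<-1 .$$

Since $D\ge0$ on $[0,1]$ and $D\le0$ beyond, $I(a)\le0$ for all $a\ge0$.

By Lemma 3(b), $\langle D(\kappa_wt)\rangle_\ell$ is nonnegative for $t\le q_*$, and at least $-t$ for $t>q_*$. Integrate it against $t^{-13/6}dt$ over $t>\eta$, where $0<\eta<q_*$. Fubini's theorem applies because $|D(x)|\le3x$, and gives

$$\big\langle\kappa_w^{7/6}\,|I(\kappa_w\eta)|\big\rangle_\ell\le6q_*^{-1/6}.$$

Letting $\eta\downarrow0$, Fatou's lemma yields $\langle\kappa_w^{7/6}\rangle_\ell\le6\cdot2^{1/6}$. By Hölder's inequality,

$$\langle\sqrt{w\kappa_w}\rangle_\ell^2\le\langle\kappa_w^{7/6}\rangle_\ell^{6/7}\langle w^{7/8}\rangle_\ell^{8/7}\le6\langle w^{15/8}\rangle^{8/7}\le\alpha .$$

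By (9), the network does not retrieve. ∎

In summary, the advantage of SF wiring seen in [1] holds at large connectivity for every heterogeneous distribution, throughout the retrieval range of temperatures and with as many patterns as the network can store. The best capacity over temperature is $\langle k^2\rangle/\langle k\rangle$ patterns, to leading order. A divergent second moment, however, does not make the capacity infinite at a fixed temperature. That change occurs in the window $13/5\le\gamma\le23/8$, and its exact location remains open.

These results concern equilibrium at $T>0$ on uncorrelated graphs. They do not cover a fixed small connectivity, the degree correlations of growing networks, or the zero-temperature dynamics also simulated in [1].
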